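\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\SO}{{\rm SO}}
\newcommand{\TO}{{\rm TO}}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\der}{{\rm der}}

\title[Base change for depth zero principal series blocks]{A short proof of the base change fundamental lemma for depth zero principal series blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haines' base change fundamental lemma for the Bernstein centers of depth-zero principal series blocks, for all unramified $p$-adic groups and all semisimple elements. We show that each Bernstein function $\Theta_t$ in the pro-$p$ Iwahori-Hecke algebra, central or not, is associated to $\Theta_{Nt}$. The only trace formula used is that of a finite set, and it is stabilized using the cohomology of tori.
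\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an unramified connected reductive group over a $p$-adic field $F$. Fix an unramified extension $F_r/F$ of degree $r$ and a generator $\theta$ of its Galois group, and write $G_r=G(F_r)$. Kottwitz' norm $\mathcal N$ embeds the set of stable $\theta$-conjugacy classes of $G_r$ into the set of stable conjugacy classes of $G(F)$ (\cite{Ko82}, \S5). Functions $\phi\in C_c^\infty(G_r)$ and $f\in C_c^\infty(G(F))$ are called {\em associated} if, for every semisimple $\gamma\in G(F)$,
\begin{equation}\label{assoc}
\SO_\gamma(f)=\begin{cases}\SO_{\delta\theta}(\phi)&\text{if }\gamma=\mathcal N\delta,\\ 0&\text{if $\gamma$ is not a norm.}\end{cases}
\end{equation}

Kottwitz \cite{Ko86b} proved that the units of the spherical Hecke algebras are associated. Clozel \cite{Cl90} and Labesse \cite{Lab90} treated all spherical functions. Haines then treated the centers of parahoric Hecke algebras \cite{H09} and the centers of depth-zero principal series blocks \cite{H12}. The last of these results is our subject.

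Its statement requires some notation. Let $T$ be the centralizer of a maximal $F$-split torus, and let $B=TU$ be an $F$-rational Borel subgroup. Let $I$ be the Iwahori subgroup of an alcove in the corresponding apartment, and $I^+$ its pro-unipotent radical. Put $T(F)_1=T(F)\cap I$ and $T(F)^+=T(F)\cap I^+$. A character $\chi$ of $T(F)_1/T(F)^+=I/I^+$ inflates to a character $\rho$ of $I$. Let $\mathcal Z(G,\rho)$ be the center of the algebra of functions $f\in C_c^\infty(G(F))$ with $f(igi')=\rho(ii')^{-1}f(g)$ for $i,i'\in I$. Let $N:T(F_r)\to T(F)$ be the norm. Over $F_r$, the character $\chi_r=\chi\circ N$ gives in the same way a character $\rho_r$ of $I_r$ and an algebra $\mathcal Z(G_r,\rho_r)$.

By Bernstein's theory, an element of $\mathcal Z(G,\rho)$ acts by a scalar on the $\rho$-isotypic part $i_B^G(\xi)^\rho$ of a normalized principal series. This scalar is a regular function of $\xi$, invariant under the relative Weyl group $W$. The {\em base change homomorphism}
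$$b_r:\mathcal Z(G_r,\rho_r)\to\mathcal Z(G,\rho)$$
is defined by the following rule: for each character $\xi$ of $T(F)$ extending $\chi$, the scalar of $b_r(\phi)$ on $i^G_B(\xi)^\rho$ is the scalar of $\phi$ on $i^{G_r}_{B_r}(\xi\circ N)^{\rho_r}$.

\begin{thm}[Haines \cite{H12}]\label{main}
Every $\phi\in\mathcal Z(G_r,\rho_r)$ is associated to $b_r(\phi)$.
\end{thm}

We deduce this from a stronger statement which involves neither $\chi$ nor the center. Bernstein's construction gives a homomorphism $t\mapsto\Theta_t$ from $T(F)$ to the group of units of the Hecke algebra $\mathcal H(G,I^+)$, and likewise over $F_r$.

\begin{thm}\label{theta}
For every $t\in T(F_r)$, the functions $\Theta_t$ and $\Theta_{Nt}$ are associated.
\end{thm}

The idea is as follows. When $t$ contracts $U$, the function $\Theta_t$ is supported on one double coset, and its orbital integrals can be written down. A trace formula shows that certain weighted sums of stable twisted orbital integrals of $\Theta_t$ have the form $\tr(\Theta_tA)$, where $A$ is an operator on a finite-dimensional Hecke module. By the Cayley-Hamilton theorem, such a function of $t$ is determined by its values at contracting elements. Finally, the weights can be chosen so as to isolate one stable class.

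The proof in \cite{H12} descends to elliptic elements by means of constant terms and a twisted descent formula. It then changes the center of $G$, using Morris' Hecke algebra isomorphisms. It imports ``local data'' from the stabilized simple twisted trace formula, and analyzes them with the Casselman-Rogawski theorem. Li \cite{Li} (any depth, for $p$ prime to the order of the absolute Weyl group) and Jiang \cite{Ji} (equal characteristic) follow the same plan. Li also reports that the reduction to adjoint groups in \cite{H12} is flawed, so that local data must be constructed for a larger class of groups. None of these steps occurs below. We take from \cite{H12} only the definition of $b_r$, and we prove the trace formula comparison that we need.

Several of the ideas are borrowed. The use of elementary functions, and the extension of an identity beyond a cone, are due to Labesse \cite{Lab90}. The passage from global to local identities, with an auxiliary place to suppress endoscopy, follows the pattern of \cite{Ko88}, \cite{Cl90} and \cite{Lab99}; see also Hales \cite{Ha}. Treating all pure inner forms together is Vogan's idea \cite{Vo}, and Ng\^o \cite{Ngo} sums trace formulas over locally trivial forms. Theorem \ref{theta} reflects the principle that transfer commutes with Jacquet functors (cf.~\cite{Hi}). The simplification comes from two choices. We work with the individual $\Theta_t$, and we sum over pure inner forms of a global group which is compact at infinity, center included.

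The paper is organized as follows. Section \ref{notation} fixes notation. In section \ref{bern} we show that Theorem \ref{theta} implies Theorem \ref{main}. Section \ref{classes} contains two lemmas on regular twisted conjugacy classes. In section \ref{reductions} we reduce to regular norms in groups with simply connected derived group. In section \ref{elementary} we match elementary functions and unit elements. Section \ref{global} contains the global argument.

\section{Further notation}\label{notation}

We identify functions with measures by means of the Haar measures giving $I$ and $I_r$ volume $1$. For $\delta\in G_r$ with semisimple norm, let $J=G^\circ_{\delta\theta}$ be its connected twisted centralizer, and put
$$\mathfrak D(\delta)=\ker[H^1(F,J)\to H^1(F_r,G)].$$
Each $x\in\mathfrak D(\delta)$ determines a $\theta$-conjugacy class $\delta_x$, whose connected twisted centralizer $J_x$ is an inner form of $J$. With compatible measures on inner forms and with Kottwitz' sign $e(\cdot)$, we have
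$$\TO_{\delta\theta}(\phi)=\int_{J(F)\backslash G_r}\phi(g^{-1}\delta\theta(g))\,d\bar g,\qquad
\SO_{\delta\theta}(\phi)=\sum_{x\in\mathfrak D(\delta)}e(J_x)\,\TO_{\delta_x\theta}(\phi).$$
The case $r=1$ gives ${\rm O}_\gamma$ and $\SO_\gamma$.

The torus $T$ is unramified, so the graded pieces of the congruence filtration of $T(F_r)^+$ are induced $\Gal(F_r/F)$-modules. Hence the sequence
\begin{equation}\label{exact}
1\to T(F)^+\to T(F_r)^+\xrightarrow{\,1-\theta\,}T(F_r)^+\xrightarrow{\,N\,}T(F)^+\to1
\end{equation}
is exact. Norms of tori over finite fields are surjective by Lang's theorem, so $N:T(F_r)_1\to T(F)_1$ is surjective too.

We call $t\in T(F_r)$ {\em contracting} if $|\alpha(t)|<1$ for all $B$-positive absolute roots $\alpha$. Then $Nt$ is also contracting. If $t_0$ is contracting and $t$ is arbitrary, then $tt_0^n$ is contracting for $n\gg0$. The modulus characters satisfy $\delta_{B_r}=\delta_B\circ N$.

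\section{Bernstein functions and the base change homomorphism}\label{bern}

\subsection{Review of Bernstein functions}

Let $e^+$ be the unit of $\mathcal H(G,I^+)$, so that $e^+te^+=\vol(I^+tI^+)^{-1}1_{I^+tI^+}$ for $t\in T(F)$. These elements are invertible, as a consequence of the braid and quadratic relations (\cite{Vig}, Proposition 4.13). If $t$ and $t'$ are contracting, the Iwahori factorization of $I^+$ gives $e^+te^+t'e^+=e^+tt'e^+$. So there is a unique homomorphism $t\mapsto\Theta_t$ from $\Lambda=T(F)/T(F)^+$ to $\mathcal H(G,I^+)^\times$ such that
$$\Theta_t=\delta_B(t)^{-1/2}\,e^+te^+\qquad\text{for contracting }t.$$
We extend it linearly to $\Theta:\mathbb C[\Lambda]\to\mathcal H(G,I^+)$.

Let $V$ be an admissible representation and $r_BV$ its normalized Jacquet module. By Jacquet's lemma (\cite{Cas}, \S\S3.3, 4.1), the projection $V^{I^+}\to(r_BV)^{T(F)^+}$ is surjective. For contracting $t$ it intertwines $\Theta_t$ with $t$, and its kernel is killed by a power of $\Theta_t$. Since $\Theta_t$ is invertible, we obtain a $T(F)_1$-equivariant isomorphism
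\begin{equation}\label{jac}
V^{I^+}\ \widetilde\to\ (r_BV)^{T(F)^+}
\end{equation}
under which $\Theta_t$ acts as $t$, for every $t\in T(F)$.

\subsection{Central elements}

We view $\mathbb C[\Lambda]$ as the ring of regular functions on the group of characters $\xi$ of $\Lambda$. For $f\in\mathcal Z(G,\rho)$, define $\widehat f\in\mathbb C[\Lambda]$ as follows. If $\xi$ extends $\chi$, then $\widehat f(\xi)$ is the scalar of $f$ on $i_B^G(\xi)^\rho$. Otherwise $\widehat f(\xi)=0$.

\begin{lemma}\label{center}
We have $f=\Theta(\widehat f)$.
\end{lemma}

\begin{proof}
Suppose first that $\xi$ has trivial stabilizer in $W$. Then $r_Bi_B^G(\xi)=\bigoplus_{w\in W}{}^w\xi$. So (\ref{jac}) decomposes $i_B^G(\xi)^{I^+}$ into lines $L_w$, and $\Theta(\widehat f)$ acts on $L_w$ by $\widehat f({}^w\xi)$. The group $I$ acts on $L_w$ through ${}^w\xi|_{T(F)_1}$. If this character is $\chi$, then $f$ acts on $L_w$ by $\widehat f({}^w\xi)$, by the $W$-invariance of its scalar. If not, $f$ kills $L_w$ and $\widehat f({}^w\xi)=0$.

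Thus $f-\Theta(\widehat f)$ kills $i_B^G(\xi)$ for a dense set of $\xi$, hence for all $\xi$. By (\ref{jac}) and Frobenius reciprocity, every irreducible representation with $I^+$-fixed vectors embeds in some $i^G_B(\xi)$. So $f-\Theta(\widehat f)$ kills every irreducible representation, and is zero.
\end{proof}

\subsection{Theorem \ref{theta} implies Theorem \ref{main}}

Let $\phi\in\mathcal Z(G_r,\rho_r)$, and write $\widehat\phi=\sum_tc_t\,t$. The element $\sum_tc_t\,Nt$ of $\mathbb C[\Lambda]$ is the function $\xi\mapsto\widehat\phi(\xi\circ N)$. Since $N$ maps $T(F_r)_1$ onto $T(F)_1$, the character $\xi\circ N$ extends $\chi_r$ exactly when $\xi$ extends $\chi$. So this function is $\widehat{b_r(\phi)}$. Lemma \ref{center}, over $F_r$ and over $F$, now gives
$$\phi=\sum_tc_t\,\Theta_t,\qquad b_r(\phi)=\sum_tc_t\,\Theta_{Nt}.$$
Condition (\ref{assoc}) is linear, so Theorem \ref{main} follows from Theorem \ref{theta}.

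\begin{Remark}
The result of \cite{H12} for the center of $\mathcal H(G_r,I_r^+)$ follows in the same way. One decomposes a central element according to the characters of $I_r/I_r^+$. For a character which is not a norm, the function $\xi\mapsto\widehat\phi(\xi\circ N)$ is zero.
\end{Remark}

\section{Regular twisted conjugacy classes}\label{classes}

In this section $k$ is any field of characteristic zero, and $G$ is any connected reductive $k$-group with $G_\der$ simply connected. Let $E$ be a cyclic Galois $k$-algebra of degree $r$, not necessarily a field, with generator $\theta$.

\subsection{The invariant map}\label{invariant}

Put $R={\rm Res}_{E/k}G$ and $Y=R\theta\subset R\rtimes\langle\theta\rangle$. We identify functions on $R$ and on $Y$ through $\delta\mapsto\delta\theta$. This turns $\theta$-conjugation into the conjugation action of $R$ on $Y$.

Over $\bar k$ we have $R=G^r$, and $\theta$ is the cyclic shift. The map $(\delta_1,\dots,\delta_r)\theta\mapsto\delta_1\cdots\delta_r$ identifies the orbits in $Y$ with the conjugacy classes in $G$, and stabilizers with centralizers. For $y\in Y(\bar k)$ the components of $y^r\in G^r$ are the cyclic rearrangements of this product, so they are conjugate to one another. Their common image defines a $k$-morphism
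$$c:Y\to{\rm Spec}\,k[G]^G.$$

Let $C$ be the open set of regular semisimple classes in the target. For $a\in C(k)$, the fiber $Y_a=c^{-1}(a)$ is a single geometric orbit. The centralizers of the elements of $G(\bar k)$ in the class $a$ are maximal tori. Conjugation identifies them canonically with each other, so they descend to a $k$-torus $T_a$, which does not depend on $E$. For $y\in Y_a(\bar k)$, each projection $G^r\to G$ gives an isomorphism $\iota_y$ from $T_{a,\bar k}$ to the stabilizer of $y$. It does not depend on the projection, since on the stabilizer the projections differ by conjugation. Therefore
\begin{equation}\label{band}
\iota_{g\cdot y}(s)=g\,\iota_y(s)\,g^{-1},\qquad\tau(\iota_y(s))=\iota_{\tau y}(\tau s)\qquad(g\in R(\bar k),\ \tau\in\Gal(\bar k/k)).
\end{equation}

When $k$ is $p$-adic, we give the maximal compact subgroup of $T_a(k)$ volume $1$. For $\phi\in C_c^\infty(Y(k))$ we write $\SO_a(\phi)$ for the sum of its integrals over the $R(k)$-orbits in $Y_a(k)$. These orbits are open and finite in number, and an empty sum is $0$. Taking $E=k$ defines $\SO_a(f)$ for $f\in C_c^\infty(G(k))$. For regular $\gamma$ in the class $a$, condition (\ref{assoc}) reads $\SO_a(f)=\SO_a(\phi)$.

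\subsection{Orbits in pure inner forms}

Let a linear algebraic $k$-group $H$ act on a $k$-variety $X$. A cocycle $z\in Z^1(k,H)$ defines twisted forms $H^z$ and $X^z$, with
$$X^z(k)=\{y\in X(\bar k)\mid z_\tau\cdot\tau y=y\text{ for all }\tau\}.$$
Let $\Orb(k,X)$ be the set of pairs $(z,y)$ with $y\in X^z(k)$, modulo the action $g\cdot(z,y)=(gz_\tau\tau(g)^{-1},g\cdot y)$ of $H(\bar k)$. It maps to $H^1(k,H)$, and its fiber over the class of $z$ is the set of $H^z(k)$-orbits in $X^z(k)$. The next lemma goes back to Springer \cite{Sp}.

\begin{lemma}\label{gerbe}
Suppose $X(\bar k)$ is a single orbit, and that its stabilizers are identified with a $k$-torus $S$ by maps $\iota_y$ satisfying (\ref{band}). Then there is a class in $H^2(k,S)$ which vanishes if and only if $\Orb(k,X)\ne\emptyset$. In that case $H^1(k,S)$ acts simply transitively on $\Orb(k,X)$. The class and the action are compatible with extension of $k$.
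\end{lemma}

\begin{proof}
Fix $y\in X(\bar k)$. Every element of $\Orb(k,X)$ has a representative $(z,y)$, unique up to $\iota_y(S(\bar k))$. Choose a continuous cochain $z$ with $z_\tau\cdot\tau y=y$. By (\ref{band}), $z_\tau\tau(\iota_y(s))z_\tau^{-1}=\iota_y(\tau s)$. Hence $z_\tau\tau(z_{\tau'})z_{\tau\tau'}^{-1}$ is the image under $\iota_y$ of a $2$-cocycle of $S$. The other choices of cochain are the $\iota_y(s_\tau)z_\tau$, and they multiply this $2$-cocycle by the coboundary of $(s_\tau)$. The action of $\iota_y(S(\bar k))$ multiplies $(s_\tau)$ by the $1$-coboundaries. All the assertions follow.
\end{proof}

\subsection{Local triviality}

\begin{lemma}\label{local}
Let $k$ be $p$-adic and $a_0\in C(k)$. Let $\Omega$ be a sufficiently small compact open neighborhood of $a_0$. Then $T_a\cong T_{a_0}$ for $a\in\Omega$, and for each $z\in Z^1(k,R)$ there is an $R^z(k)$-equivariant homeomorphism over $\Omega$
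$$Y_{a_0}^z(k)\times\Omega\ \widetilde\to\ \{y\in Y^z(k)\mid c(y)\in\Omega\}.$$
Consequently:

\noindent{\rm(i)} The function $a\mapsto\SO_a(\phi)$ is locally constant on $C(k)$, for every $\phi\in C_c^\infty(Y(k))$.

\noindent{\rm(ii)} There is a function in $C_c^\infty(Y^z(k))$ which is supported over $\Omega$ and has integral $1$ on every orbit over $\Omega$.

\noindent{\rm(iii)} If $Y_{a_0}(k)\neq\emptyset$, there is $\phi\in C_c^\infty(Y(k))$ with $\SO_a(\phi)=1_\Omega(a)$ for all $a\in C(k)$.
\end{lemma}

\begin{proof}
Put $S=T_{a_0}$. By (\ref{band}), the element $\gamma=\iota_y^{-1}(y^r)$ of $S$ and the map $a(s)=c(\iota_y(s)y)$ do not depend on $y\in Y_{a_0}(\bar k)$, and they are defined over $k$. Since $a(s)$ is the class of $s^r\gamma$, the map $s\mapsto a(s)$ is \'etale at $s=1$. It therefore identifies a neighborhood of $1$ in $S(k)$ with $\Omega$.

For $s$ in this neighborhood, the stabilizer of $\iota_y(s)y$ is a torus which contains $\iota_y(S)$ and has the same dimension. So it equals $\iota_y(S)$. Hence $T_{a(s)}\cong S$, and $y\mapsto\iota_y(s)y$ is an isomorphism $Y_{a_0}^z\to Y^z_{a(s)}$. Thus $(y,s)\mapsto\iota_y(s)y$ gives the required bijection. It is \'etale, being an isomorphism on fibers and \'etale on the base, so it is a homeomorphism.

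Statement (i) is now clear. For (ii) and (iii), use a function $\psi\otimes1_\Omega$, where $\psi$ has suitable integrals over the finitely many open orbits in $Y^z_{a_0}(k)$.
\end{proof}

\section{Reductions}\label{reductions}

We return to the unramified group $G$ over $F$.

\subsection{Passage to a $z$-extension}

This step is standard (cf.~\cite{Cl90}, \S6.1, and \cite{H09}, \S5). Choose a multiple $n$ of $r$ such that $F_n$ splits $G$. There is a central extension $1\to Z\to H\to G\to1$ of unramified groups, where $H_\der$ is simply connected and $Z$ is a power of ${\rm Res}_{F_n/F}\mathbb G_m$ (cf.~\cite{Ko82}, \S5).

\begin{lemma}\label{zext}
Theorem \ref{theta} for $H$ implies Theorem \ref{theta} for $G$.
\end{lemma}

\begin{proof}
Denote by a bar the image in $G$ of an element or a measure on $H$. Over $F$ and over $F_r$, the map $H\to G$ is surjective on rational points, on the chosen maximal tori, and on the groups $I^+$. Pushforward of measures respects convolution, so $\overline{\Theta_t}=\Theta_{\bar t}$. It remains to see that pushforward preserves associated pairs.

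Let $\delta\in H(F_r)$ have semisimple norm. We have an exact sequence
$$1\to Z\to H_{\delta\theta}\to G^\circ_{\bar\delta\theta}\to1,$$
and we choose measures on the centralizers accordingly. The group ${\rm Res}_{F_r/F}Z$ is $Z^r$, with $\theta$ acting by the cyclic shift and $Z$ embedded diagonally. So $H^2(F,Z)\to H^2(F_r,Z)$ is injective, and every class in $\mathfrak D(\bar\delta)$ lifts to $H^1(F,H_{\delta\theta})$. Since $H^1(F,Z)=H^1(F_r,Z)=0$, the lift is unique and lies in $\mathfrak D(\delta)$. Thus $\mathfrak D(\delta)=\mathfrak D(\bar\delta)$, and the signs agree.

For $\zeta\in Z(F)$ put $\zeta_1=(\zeta,1,\dots,1)\in Z(F_r)$, so that $N\zeta_1=\zeta$. The map $(\zeta,x)\mapsto\zeta_1x^{-1}\theta(x)$ is a measure-preserving bijection $Z(F)\times(Z(F)\backslash Z(F_r))\to Z(F_r)$. Substituting it into the integral which defines $\bar\phi$ gives
$$\SO_{\bar\delta\theta}(\bar\phi)=\int_{Z(F)}\SO_{\zeta_1\delta\theta}(\phi)\,d\zeta,\qquad\text{and likewise}\qquad\SO_{\bar\gamma}(\bar f)=\int_{Z(F)}\SO_{\zeta\gamma}(f)\,d\zeta.$$
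The norm commutes with $H\to G$ by its definition, and $\mathcal N(\zeta_1\delta)=\zeta\,\mathcal N\delta$. So both cases of (\ref{assoc}) pass from $(\phi,f)$ to $(\bar\phi,\bar f)$.
\end{proof}

From now on we assume that $G_\der$ is simply connected.

\subsection{Vanishing when $\gamma$ is not a norm}

The two steps in the next proof are variants of \cite{Lab99}, Lemme 3.7.1 and Proposition 2.5.3.

\begin{lemma}\label{vanish}
Let $t\in T(F_r)$, and let $\gamma\in G(F)$ be semisimple. If ${\rm O}_\gamma(\Theta_{Nt})\ne0$, then $\gamma$ is a norm.
\end{lemma}

\begin{proof}
Let $M$ be the centralizer of the maximal split torus in the center of $G_\gamma$. After conjugating $\gamma$, we may assume that $M\supset T$ is a Levi factor of a parabolic subgroup $P\supset B$. The group $M_\der$ is simply connected. Write $d:M\to D=M/M_\der$ for the projection.

{\em Step 1: $d(\gamma)$ is a norm from $D(F_r)$.} Put $f=\Theta_{Nt}$. Let $f_P\in C_c^\infty(M(F))$ be its Harish-Chandra descent, that is, the constant term of its average under conjugation by a hyperspecial subgroup. It satisfies $\tr(f_P|\pi)=\tr(f|i_P^G\pi)$ for irreducible $\pi$. Since $G_\gamma\subset M$, the integral ${\rm O}^M_\gamma(f_P)$ is a non-zero multiple of ${\rm O}_\gamma(f)$ (see \cite{vD}). By (\ref{jac}) and the geometric lemma (\cite{BZ}, 2.12),
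$$\tr(f_P|\pi)=\sum_w\tr\big(N({}^wt)\,\big|\,(r_{B\cap M}\pi)^{T(F)^+}\big),$$
where $w$ runs over the minimal representatives of $W_M\backslash W$.

Let $\eta$ be a character of the finite group $D(F)/ND(F_r)$, pulled back to $M(F)$. It is trivial on $NT(F_r)$, which contains $T(F)^+$. So the sum above is unchanged when $\pi$ is twisted by $\eta$. In other words, $(\eta-1)f_P$ has trace zero on every irreducible representation. By Kazhdan's density theorem (\cite{Kaz}, Theorem 0), every invariant distribution vanishes on such a function. Applying ${\rm O}_\gamma^M$ gives $\eta(\gamma)=1$. This holds for all $\eta$, which proves Step 1.

{\em Step 2: $\gamma$ is a norm.} Choose an elliptic maximal torus $S$ of $G_\gamma$ (\cite{PR}, Theorem 6.21). The torus $S'=S\cap M_\der$ is anisotropic, so $H^2(F,S')=0$ by local duality. Choose $s\in S(F)$ such that $s^r\gamma$ is regular. By Step 1, $d(s^r\gamma)=Nd_0$ for some $d_0\in D(F_r)$.

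Apply section \ref{classes} to $M$ and to the class $a$ of $s^r\gamma$, so that $T_a=S$. Let
$$X=\{\delta\theta\in Y_a\mid d(\delta)=d_0\}.$$
Over $\bar F$, a point of $X$ is given by elements $\delta_2,\dots,\delta_r$ of prescribed $M_\der$-cosets, together with the conjugate $\delta_1\cdots\delta_r$ of $s^r\gamma$. So $X$ is a single geometric orbit of ${\rm Res}_{F_r/F}M_\der$, with stabilizers $\iota_y(S')$. By Lemma \ref{gerbe}, $\Orb(F,X)$ is non-empty. By Kneser's theorem (\cite{PR}, Theorem 6.4), $H^1(F_r,M_\der)$ is trivial. Hence there exists $y\in X(F)$. The rational point $\iota_y(s)^{-1}y$ has $r$-th power $\iota_y(\gamma)$, so $\gamma$ is a norm.
\end{proof}

\subsection{Singular norms}

The following lemma about arbitrary test functions is due to Clozel (\cite{Cl90}, Proposition 7.2). We recall the argument.

\begin{lemma}\label{germ}
Suppose $\SO_a(\phi)=\SO_a(f)$ for all $a\in C(F)$. Then $\SO_{\delta\theta}(\phi)=\SO_\gamma(f)$ whenever $\gamma=\mathcal N\delta$ is semisimple.
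\end{lemma}

\begin{proof}
An elliptic maximal torus $S$ of $G_\gamma$ transfers to the inner form $J=G_{\delta\theta}$. The map $H^1(F,S)\to H^1(F,J)$ is surjective, and its fibers have a common cardinality $m$, which is the same for $J$ as for $G_\gamma$ (\cite{Ko86a}, \S\S1, 10). Let $s=\exp X\in S(F)$ be close to $1$ and regular in $J$. Then $s\delta$ has the regular norm $s^r\gamma$, and $\mathfrak D(s\delta)$ is the inverse image of $\mathfrak D(\delta)$ in $H^1(F,S)$.

Let $x'\in\mathfrak D(s\delta)$ have image $x$. By Harish-Chandra's descent to $J_x$ and the Shalika germ expansion, $\TO_{(s\delta)_{x'}\theta}(\phi)$ is a finite sum of homogeneous functions of $X$. Its term of degree $0$ is $\lambda\,e(J_x)\TO_{\delta_x\theta}(\phi)$, where the constant $\lambda\ne0$ is the same for all inner forms of $G_\gamma$ with compatible measures (\cite{Rog}; \cite{Ko88}, \S3). So the term of degree $0$ in $\SO_{s\delta\theta}(\phi)$ is $m\lambda\,\SO_{\delta\theta}(\phi)$. Likewise, the term of degree $0$ in $\SO_{s^r\gamma}(f)$ is $m\lambda\,\SO_\gamma(f)$. By hypothesis these terms are equal.
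\end{proof}

\noindent{\em Conclusion:} By Lemmas \ref{zext}, \ref{vanish} and \ref{germ}, it suffices to prove that
\begin{equation}\label{goal}
\Delta_t(a):=\SO_a(\Theta_t)-\SO_a(\Theta_{Nt})
\end{equation}
vanishes when $G_\der$ is simply connected, $t\in T(F_r)$, and $a\in C(F)$ satisfies $Y_a(F)\neq\emptyset$.

\section{Elementary functions and unit elements}\label{elementary}

\subsection{Labesse's elementary functions}

This calculation is adapted from \cite{Lab90} and \cite{Lab95}; compare \cite{H12}, \S8.

\begin{lemma}\label{elem}
If $t\in T(F_r)$ is contracting, then $\Delta_t(a)=0$ for all $a\in C(F)$.
\end{lemma}

\begin{proof}
A contracting element of $T(F)$ has centralizer $T$, and two distinct such elements are never geometrically conjugate. Taking norms, we find for $m,m'\in tT(F_r)^+$ and $g\in G_r$ that
\begin{equation}\label{unique}
g\,m\,\theta(g)^{-1}=m'\quad\Longrightarrow\quad g\in T(F_r).
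\end{equation}
So $(i,m)\mapsto i\,m\,\theta(i)^{-1}$ defines an injective map
$$\big(I_r^+\times tT(F_r)^+\big)/T(F_r)^+\to I_r^+tI_r^+.$$
Its Jacobian is $|\det(1-{\rm Ad}(m)\theta)|_F$, taken on ${\rm Lie}\,G(F_r)/{\rm Lie}\,T(F_r)$. The operator ${\rm Ad}(m)\theta$ contracts the sum of the positive root spaces and expands the sum of the negative ones. So the Jacobian is $\delta_{B_r}(t)^{-1}$. The image is therefore compact and open, of volume $\delta_{B_r}(t)^{-1}\vol(I_r^+)=\vol(I_r^+tI_r^+)$. Hence the map is bijective.

Now use (\ref{exact}). It shows that $Y_a(F)$ meets the support of $\Theta_t$ exactly when $a$ is the class of an element of $N(t)T(F)^+$. In that case only one orbit in $Y_a(F)$ meets the support, that of some $m\in tT(F_r)^+$. By (\ref{unique}) and (\ref{exact}), we have $g^{-1}m\theta(g)\in I_r^+tI_r^+$ if and only if $g\in T(F)I_r^+$. So for such $a$,
$$\SO_a(\Theta_t)=\frac{\delta_{B_r}(t)^{-1/2}}{\vol(I_r^+tI_r^+)}\cdot\frac{\vol(I_r^+)}{\vol(T(F)^+)}=\frac{\delta_B(Nt)^{1/2}}{\vol(T(F)^+)},$$
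and $\SO_a(\Theta_t)=0$ for all other $a$. The same calculation, with $r=1$ and $Nt$ in place of $t$, gives the same answer.
\end{proof}

\subsection{Kottwitz' lemma}

We shall apply the next lemma at almost all places of a number field. The lemma and its proof are from \cite{Ko86b}.

\begin{lemma}\label{unit}
Suppose $G$ is reductive over the ring of integers $\mathcal O$ of $F$, and let $E$ be an unramified cyclic $F$-algebra. Give $G(\mathcal O)$ and $G(\mathcal O_E)$ volume $1$. Then $\SO_a(1_{G(\mathcal O_E)})=\SO_a(1_{G(\mathcal O)})$ for all $a\in C(F)$.
\end{lemma}

\begin{proof}
Write $E=(E')^d$ with $E'$ a field and $\theta(x_1,\dots,x_d)=(x_2,\dots,x_d,\theta'x_1)$. The product map $G(E)\to G(E')$ induces a bijection on twisted conjugacy classes. It preserves $c$ and the orbital integrals of the unit element. So we may assume $E=F_r$.

Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Write $\theta=\sigma^j|_E$, and choose integers $m,n$ with $nr-mj=1$. The group $G(L)\rtimes\sigma^{\mathbb Z}$ acts on $X=G(L)/G(\mathcal O_L)$. Let $i>0$. By Lang's theorem, an element of $G(L)\sigma^i$ with a fixed point on $X$ is $G(L)$-conjugate to $\sigma^i$, and the fixed set of $\sigma^i$ is $G(F_i)/G(\mathcal O_{F_i})$.

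Consider commuting pairs in $G(L)\rtimes\sigma^{\mathbb Z}$ which have a common fixed point on $X$, up to $G(L)$-conjugacy. The pairs in $G(L)\sigma\times G(L)$ correspond, through $(\sigma,\gamma)$, to the conjugacy classes in $G(F)$ which meet $G(\mathcal O)$. The pairs in $G(L)\sigma^r\times G(L)\sigma^j$ correspond, through $(\sigma^r,\delta\sigma^j)$, to the $\theta$-conjugacy classes in $G(E)$ which meet $G(\mathcal O_E)$. In both cases the orbital integral is $\sum_x\vol(S_x)^{-1}$. Here $S$ is the centralizer of the pair in $G(L)$, the sum runs over the $S$-orbits of common fixed points, and $S_x$ is the stabilizer of $x$.

The substitution $(A,B)\mapsto(A',B')=(A^rB^m,A^jB^n)$ has determinant $1$. So it is a bijection between the two sets of pairs, and it changes neither $S$ nor the common fixed points. Finally, $B=A'^{-j}B'^r$ shows that $\gamma$ is conjugate to $\delta\theta(\delta)\cdots\theta^{r-1}(\delta)$. Thus the bijection preserves $a$.
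\end{proof}

\section{Proof in the regular case}\label{global}

\subsection{A global group which is compact at infinity}

\begin{lemma}\label{globalize}
There exist a cyclic extension $E/k$ of degree $r$ of totally real number fields, finite places $v\neq w$ of $k$, and a connected reductive $k$-group $\mathbf G$ with the following properties.

\noindent{\rm(a)} We have $k_v=F$, $E\otimes_kk_v=F_r$ and $\mathbf G_{k_v}=G$.

\noindent{\rm(b)} The group $\mathbf G(k\otimes_{\mathbb Q}\mathbb R)$ is compact.

\noindent{\rm(c)} The group $\mathbf G_{k_w}$ has an anisotropic maximal torus.

\noindent{\rm(d)} At each place of $k$, either $\mathbf G$ is quasi-split or $E$ splits completely.

\noindent{\rm(e)} For $R={\rm Res}_{E/k}\mathbf G$, the group $R(k)$ is dense in $R(k_v)\times R(k_w)$.
\end{lemma}

\begin{proof}
The group $G$ is obtained from a pinned split group $G_0$ over $\mathbb Z$ by letting $\Gal(F_n/F)$ act through pinned automorphisms, for some multiple $n$ of $r$. Let $\omega$ be the Chevalley involution of $G_0$. It inverts the maximal torus and sends $X_\alpha$ to $-X_{-\alpha}$ for each simple root $\alpha$. It commutes with pinned automorphisms, and the real form which it defines is compact.

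By Krasner's lemma, $F_n$ is generated over $\mathbb Q_p$ by a root of a rational polynomial whose complex roots are all real. Let $k_1\subset\bar F$ be the splitting field of this polynomial, and $\widetilde F$ its closure. Let $k\subset E\subset k'$ be the subfields of $k_1$ fixed by the Galois groups of $\widetilde F$ over $F$, $F_r$ and $F_n$. They are totally real, their closures are $F$, $F_r$ and $F_n$, and $\Gal(k'/k)=\Gal(F_n/F)$. Let $v$ be the place given by $k\subset F$.

Put $Q=8p\,|{\rm disc}(k_1)|$. By Chebotarev's theorem there is a prime $\ell\nmid Q$ whose Frobenius in $k_1(\mu_Q)/\mathbb Q$ is complex conjugation. Then $\ell$ splits completely in $k_1$. Also $-\ell\equiv1\bmod Q$, so every prime dividing $Q$ splits in $\mathbb Q(\sqrt{-\ell})$. Let $w$ be a place of $k$ above $\ell$. Define $\mathbf G$ by twisting $G_0$ by
$$\Gal(k'(\sqrt{-\ell})/k)=\Gal(F_n/F)\times\mathbb Z/2\mathbb Z,$$
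where the second factor acts through $\omega$.

At the places dividing $Q$, the decomposition group lies in the first factor. So $\mathbf G$ is quasi-split there, and (a) holds. At the places dividing $\ell\infty$, the decomposition group is the second factor. So $E$ splits there, and (b) and (c) hold. At all other places $\mathbf G$ has a reductive integral model, hence is quasi-split. This proves (d).

Finally, a connected reductive group satisfies weak approximation at any finite set of places whose decomposition groups in a Galois splitting field are cyclic (\cite{San}, Corollaire 3.5). Applying this to $R$ and $k'(\sqrt{-\ell})$ gives (e).
\end{proof}

We now use the notation of section \ref{classes} for $\mathbf G$ and $E/k$. The letter $u$ denotes a place of $k$, and $\mathbb A_f$ denotes the finite adeles of $k$.

\subsection{A lemma on tori}

\begin{lemma}\label{tn}
Let $S$ be a $k$-torus which is anisotropic over $k_w$. Then the map
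$$H^i(k,S)\to\bigoplus_{u\ne w}H^i(k_u,S)$$
is surjective with finite kernel for $i=1$, and injective for $i=2$.
\end{lemma}

\begin{proof}
Put $X=X^*(S)$. Tate-Nakayama duality (\cite{Mi}, I.2.3 and I.4.20) gives an exact sequence
$$H^1(k,S)\to\bigoplus_uH^1(k_u,S)\to H^1(k,X)^\vee\to H^2(k,S)\to\bigoplus_uH^2(k_u,S).$$
The first map has finite kernel. The $w$-component of the second map is dual to the restriction $H^1(k,X)\to H^1(k_w,X)$. Since $H^0(k_w,X)=0$, this restriction is the inclusion
$$H^0(k,X\otimes\mathbb Q/\mathbb Z)\subset H^0(k_w,X\otimes\mathbb Q/\mathbb Z).$$
So $H^1(k_w,S)$ alone maps onto $H^1(k,X)^\vee$. Moreover $H^2(k_w,S)=0$ by local duality. Both assertions follow.
\end{proof}

\subsection{The trace formula}

Let $\Omega\subset C(k_w)$ be a neighborhood, as in Lemma \ref{local}, of a point whose torus is anisotropic. For each finite place $u\ne w$, choose a Haar measure on $R(k_u)$ and a function $\phi_u\in C_c^\infty(Y(k_u))$. For almost all $u$ we require that $R(\mathcal O_u)$ have volume $1$ and that $\phi_u$ be its characteristic function. We also require $\phi_v\in\mathcal H(G_r,I_r^+)$. For real $u$ we take $\phi_u=1$ and give each orbit volume $1$, so that $\SO_a(\phi_u)$ is the number of orbits in $Y_a(k_u)$.

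Let $C(\Omega)$ be the set of $a\in C(k)\cap\Omega$ such that $T_a(k\otimes\mathbb R)$ is compact. For such $a$ put
$$m(a)=\vol\big(T_a(k)\backslash T_a(\mathbb A_f)\big)\cdot\Big|\ker\Big[H^1(k,T_a)\to\bigoplus_{u\ne w}H^1(k_u,T_a)\Big]\Big|.$$
This positive number does not depend on $E$.

\begin{prop}\label{tf}
Fix $\Omega$ and the $\phi_u$ for $u\ne v,w$. There exist a finite-dimensional $\mathcal H(G_r,I_r^+)$-module $V$ and an operator $A\in{\rm End}_{\mathbb C}(V)$ such that, for all $\phi_v\in\mathcal H(G_r,I_r^+)$,
\begin{equation}\label{tfeq}
\tr(\phi_vA\,|\,V)=\sum_{a\in C(\Omega)}m(a)\prod_{u\ne w}\SO_a(\phi_u).
\end{equation}
In each product, either some factor is $0$ or almost all factors are $1$. For each $\phi_v$, only finitely many terms are non-zero. The same holds with $(E,r)$ replaced by $(k,1)$.
\end{prop}

\begin{proof}
{\em The test functions.} The kernel of $H^1(k,R)\to\prod_{u\ne w}H^1(k_u,R)$ is finite (\cite{BS}, Th\'eor\`eme 7.1). Let $z$ run over cocycles representing this kernel, omitting those with $Y^z(k)=\emptyset$. For $u\neq w$, a trivialization of $z$ over $k_u$ identifies $(R^z,Y^z)$ with $(R,Y)$. By Lang's theorem we may take it to be integral for almost all $u$. At $w$, fix a Haar measure on $R^z(k_w)$ and choose $\phi_w^z$ as in Lemma \ref{local}(ii). We obtain
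$$\phi^z=\phi_w^z\otimes\bigotimes_{u\ne w,\ u\nmid\infty}\phi_u\ \in\ C_c^\infty(Y^z(\mathbb A_f)).$$

{\em The spectral side.} The group $R^z(k\otimes\mathbb R)$ is compact. So $R^z(k)$ is discrete in $R^z(\mathbb A_f)$, and it is cocompact by the finiteness of class numbers (\cite{PR}, Theorem 5.1). Let $\phi^z$ act on the locally constant functions on $R^z(k)\backslash R^z(\mathbb A_f)$ through the kernel
$$K(g,h)=\sum_{y\in Y^z(k)}\phi^z(g^{-1}yh).$$
Choose a compact open subgroup $K^v$ away from $v$ under which $\phi^z$ is left invariant. Our operator takes values in the space $V_z$ of functions on the finite set $R^z(k)\backslash R^z(\mathbb A_f)/K^vI_r^+$. This space is an $\mathcal H(G_r,I_r^+)$-module under right translation. If $A_z$ is the operator obtained when $\phi_v$ is the unit of $\mathcal H(G_r,I_r^+)$, then the operator for general $\phi_v$ is $\phi_vA_z$. Put $V=\bigoplus_zV_z$ and $A=\bigoplus_zA_z|_{V_z}$. Then $\tr(\phi_vA|V)$ is the sum over $z$ of the integrals of $K(g,g)$.

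{\em The geometric side.} By compactness, only finitely many orbits of elements $y\in Y^z(k)$ contribute to these integrals. By the choice of $\phi^z_w$ and compactness at infinity, they lie over $C(\Omega)$. For $u\ne w$ and $x\in\Orb(k_u,Y_a)$, define $O_u(x)$ as follows. If $x$ lies over the trivial class of $H^1(k_u,R)$, it is an orbit in $Y_a(k_u)$, and $O_u(x)$ is the integral of $\phi_u$ over it. Otherwise $O_u(x)=0$. Thus $\sum_xO_u(x)=\SO_a(\phi_u)$. The orbital integrals at $w$ equal $1$, so collecting the $y$ into orbits gives
\begin{equation}\label{geom}
\tr(\phi_vA\,|\,V)=\sum_{a\in C(\Omega)}\vol\big(T_a(k)\backslash T_a(\mathbb A_f)\big)\sum_{x\in\Orb(k,Y_a)}\ \prod_{u\ne w}O_u(x_u).
\end{equation}

{\em Stabilization.} Fix $a\in C(\Omega)$. The torus $T_a$ is anisotropic over $k_w$. Suppose first that $\Orb(k,Y_a)$ is empty. By Lemma \ref{gerbe} and the case $i=2$ of Lemma \ref{tn}, the set $\Orb(k_u,Y_a)$ is empty for some $u\ne w$. So $a$ contributes $0$ both to (\ref{geom}) and to (\ref{tfeq}).

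Otherwise choose $x=(z,y)\in\Orb(k,Y_a)$. The orbit map $R^z\to Y^z_a$ through $y$ is a $T_a$-torsor. For almost all $u$ it extends to a torsor under an $\mathcal O_u$-torus, and $z$ has an integral trivialization. For such $u$, Lang's theorem and Hensel's lemma show that $R^z(\mathcal O_u)$ acts transitively on $Y_a^z(\mathcal O_u)$. Hence $O_u$ is the characteristic function of the point $x_u$, for almost all $u$.

By Lemma \ref{gerbe}, the inner sum in (\ref{geom}) is $\sum_{h\in H^1(k,T_a)}\prod_{u\ne w}O_u(h_ux_u)$. By the case $i=1$ of Lemma \ref{tn}, the contribution of $a$ to (\ref{geom}) is therefore
$$m(a)\sum_{(h_u)\in\bigoplus_{u\neq w}H^1(k_u,T_a)}\ \prod_{u\ne w}O_u(h_ux_u)=m(a)\prod_{u\ne w}\SO_a(\phi_u).$$
This proves (\ref{tfeq}). The argument applies without change to $E=k$.
\end{proof}

\subsection{End of proof}

Fix $t\in T(F_r)$ and a point $a_v\in C(F)$ with $Y_{a_v}(F)\ne\emptyset$. We must show that $\Delta_t(a_v)=0$, in the notation of (\ref{goal}).

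\smallskip

(1) {\em Choice of a global class.} By Lemma \ref{local}, the set of $y\in Y(k_w)$ such that $c(y)$ is regular and $T_{c(y)}$ is anisotropic is open. It is non-empty: it contains $s\theta$, where $s$ lies in the torus of Lemma \ref{globalize}(c) and $s^r$ is regular. The function $\Delta_t$ is locally constant by Lemma \ref{local}(i). So Lemma \ref{globalize}(e) provides $y_0\in Y(k)$ such that $a_0=c(y_0)$ lies in $C(k)$, the torus $T_{a_0}$ is anisotropic over $k_w$, and $\Delta_t(a_0)=\Delta_t(a_v)$. Since $T_{a_0}$ embeds in $R$, it is compact at infinity.

\smallskip

(2) {\em Choice of functions away from $v$ and $w$.} For each $u\ne v,w$ we choose $\phi_u$ on $Y(k_u)$ and $f_u$ on $\mathbf G(k_u)$ such that
$$\SO_a(\phi_u)=\SO_a(f_u)\ \text{ for all }a\in C(k_u),\qquad\SO_{a_0}(\phi_u)>0.$$
At almost all $u$, the group $\mathbf G$ is reductive over $\mathcal O_u$, the extension $E$ is unramified, and $y_0$ is integral. There we take the unit elements, by Lemma \ref{unit}. At a real place $E$ splits, and the product map of \S\ref{invariant} shows that the constant functions $1$ will do.

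At the remaining finite places we apply Lemma \ref{local}(iii) to $Y$ and to $\mathbf G$, with the same neighborhood of $a_0$. This requires the class $a_0$ to meet $\mathbf G(k_u)$, which follows from Lemma \ref{globalize}(d). Indeed, if $E$ splits at $u$, we take the product of the components of $y_0$. If $\mathbf G$ is quasi-split at $u$, then every rational semisimple class has a rational point, because $\mathbf G_\der$ is simply connected (\cite{Ko82}, Theorem 4.1).

\smallskip

(3) {\em The identity for all of $T(F_r)$.} Let $\Omega$ be any sufficiently small compact open neighborhood of $a_0$ in $C(k_w)$. For $a\in C(\Omega)$ put
$$\lambda(a)=m(a)\prod_{u\ne v,w}\SO_a(\phi_u).$$
This does not depend on $\Omega$, and $\lambda(a_0)>0$. Apply Proposition \ref{tf} to $E$ with the $\phi_u$, and to $k$ with the $f_u$, and subtract. For all $s\in T(F_r)$ we get
$$D(s):=\sum_{a\in C(\Omega)}\lambda(a)\,\Delta_s(a)=\tr(\Theta_sA\,|\,V)-\tr(\Theta_{Ns}A'\,|\,V'),$$
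where $V$ and $V'$ are finite-dimensional.

Let $t_0$ be contracting. The operator $\Theta_{t_0}\oplus\Theta_{Nt_0}$ on $V\oplus V'$ is invertible. By the Cayley-Hamilton theorem, the sequence $D(tt_0^n)$, $n\in\mathbb Z$, satisfies a linear recurrence with non-zero constant term. By Lemma \ref{elem} it vanishes for $n\gg0$. So it vanishes for all $n$, and in particular
\begin{equation}\label{last}
\sum_{a\in C(\Omega)}\lambda(a)\,\Delta_t(a)=0.
\end{equation}

\smallskip

(4) {\em Isolating $a_0$.} The sum (\ref{last}) has finitely many non-zero terms, and the identity holds for every smaller $\Omega$ as well. Since $C(k)$ embeds in $C(k_w)$, we may shrink $\Omega$ so as to exclude each non-zero term with $a\ne a_0$. Then $\lambda(a_0)\Delta_t(a_0)=0$, and so $\Delta_t(a_v)=0$. This proves Theorem \ref{theta}, and with it Theorem \ref{main}. \qed

\end{document}
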